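# Strongly concave disks without orthogonal geodesic chords

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of Giambò, Giannoni and Piccione [4] asserts that a strongly concave Riemannian $N$-disk with no weak orthogonal geodesic chord contains an orthogonal geodesic chord. We show that this is false for every $N\ge2$, so no proof of it at full strength can exist. The two-dimensional counterexample is a Euclidean hexagon modified near its vertices. We also give a short proof of a corrected statement, in which concavity plays no role.

## 1. Introduction

Let $X$ be a compact smooth Riemannian manifold with boundary. By extending the metric to the double $M$ of $X$, we may regard $X$ as the closure $\overline\Omega$ of a smooth domain in a closed manifold, as in [4].

Let $n$ be the inward unit normal and let $\mathrm{II}(v,w)=\langle\nabla_vw,n\rangle$ be the second fundamental form of $\partial X$. We call $X$ *strongly concave* if $\mathrm{II}$ is negative definite, and *weakly concave* if $\mathrm{II}\le0$.

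A *geodesic in $X$* is a solution of the geodesic equation with image in $X$. It may touch the boundary or run along it. It has unit speed unless stated otherwise. It is *normal* if it starts on $\partial X$ with velocity $n$. A *double normal* is a normal geodesic of positive length that also ends orthogonally on $\partial X$.

In the terminology of [4], a double normal is an *orthogonal geodesic chord* (OGC) if it meets $\partial X$ only at its endpoints. Otherwise it is a *weak orthogonal geodesic chord* (WOGC). The main theorem of [4] is the following.

> **Claim.** If $X$ is strongly concave, is homeomorphic to the $N$-disk ($N\ge 2$), and has no WOGC, then $X$ has an OGC.

Our main result disproves it.

**Theorem A.** *For every $N\ge2$, the closed $N$-disk carries a smooth strongly concave metric with no OGC and no WOGC. The same holds for all metrics sufficiently $C^2$-close to it.*

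The case $N=2$ uses only Sections 2 and 3.

To repair the Claim, one can strengthen its hypothesis. An *orthogonal–tangent chord* is a normal geodesic of positive length that ends tangentially on $\partial X$. Every WOGC begins with such a chord.

**Theorem B.** *Let $X$ be a compact connected Riemannian manifold with nonempty boundary. If $X$ has no orthogonal–tangent chord, then it has an OGC.*

### Previous results and what is new

Bos [2], extending work of Lusternik and Schnirelmann, proved that a convex Riemannian $N$-disk has at least $N$ OGCs. He also gave a nonconvex, roughly triangular planar domain with none. A compact planar domain cannot be concave, so his example does not contradict the Claim.

For strongly concave disks, one OGC is claimed in [4], two in [5], and $N$ under an additional hypothesis in [7]. These papers were motivated by Seifert's conjecture on brake orbits [8]. Section 6 explains how Theorem A bears on them.

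To my knowledge, Theorem A is new. Our hexagon follows the idea of Bos's example. There are two new steps. The first replaces convex corners by interior curvature without creating double normals. The second, needed for $N\ge3$, is a weakly concave tube that no geodesic can cross.

I do not claim Theorem B as new. For disks it was proved, with $N$ chords, in [6] by nonsmooth critical point theory, and Corona [3] extended it to Finsler metrics. The proof of existence given here needs only the ordinary gradient flow of a penalized energy.

## 2. From weak to strong concavity

We repeatedly use the following consequence of the Arzelà–Ascoli theorem. If $g_j\to g$ in $C^2$, then any sequence of $g_j$-geodesics in $X$ has a subsequence converging in $C^1$, on bounded time intervals, to a $g$-geodesic in $X$.

Call a metric on $X$ *good* if it has no double normal and no normal geodesic stays in $X$ for all $t\ge0$.

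**Lemma 1.** *Goodness is a $C^2$-open condition. If $X$ has a good weakly concave metric, then it has a good strongly concave metric.*

*Proof.* Let $g$ be good. Let $\phi$ be a smooth function equal to $-\operatorname{dist}_g(\cdot,\partial X)$ near $\partial X$.

Suppose that $g_j\to g$ and no $g_j$ is good. Then there are normal $g_j$-geodesics $\gamma_j$ in $X$, of lengths $T_j\in(0,\infty]$, which are double normals whenever $T_j<\infty$. The derivatives $(\phi\circ\gamma_j)'(0)$ tend to $-1$, and the second derivatives are uniformly bounded. Hence $T_j$ is bounded away from $0$. A subsequence of $\gamma_j$ therefore converges to a double normal of $g$ or to a normal $g$-geodesic of infinite length in $X$. This is a contradiction.

The metric $e^{-2\varepsilon\phi}g$ has second fundamental form $\mathrm{II}-\varepsilon g$. If $g$ is weakly concave, this metric is strongly concave for all $\varepsilon>0$, and it is good for small $\varepsilon$. ∎

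To prove Theorem A, it therefore suffices to construct good weakly concave disks.

## 3. The counterexample in dimension two

### The hexagon

Write $e(\alpha)=(\cos\alpha,\sin\alpha)$, and call $\alpha$ the *direction* of this vector. Take the equilateral triangle
$$A_0=(0,0),\qquad A_1=e(0^\circ),\qquad A_2=e(60^\circ),$$
and the points
$$P_0=A_0-e(40^\circ),\qquad P_1=A_1+e(-20^\circ),\qquad P_2=A_2+e(100^\circ).$$
Numerically, $P_0\approx(-0.77,-0.64)$, $P_1\approx(1.94,-0.34)$ and $P_2\approx(0.33,1.85)$. Rotation by $120^\circ$ about the centre $O$ of the triangle increases all indices by $1$ modulo $3$.

The triangle $A_iP_iA_{i+1}$ is erected outward on the side $A_iA_{i+1}$ and has angles $140^\circ,20^\circ,20^\circ$. The three triangles meeting at $A_i$ occupy consecutive angles of $140^\circ$, $60^\circ$ and $20^\circ$, so they do not overlap. The union of the four triangles is thus a simple hexagon
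$$H=A_0P_0A_1P_1A_2P_2,$$
with interior angles $20^\circ$ at each $P_i$ and $220^\circ$ at each $A_i$. The outward normals of the edges $P_1A_2$ and $A_2P_2$ have directions $50^\circ$ and $10^\circ$.

The two edges at $P_0$ span the infinite wedge
$$W=\{P_0+\rho\,e(\alpha):\ \rho\ge0,\ 20^\circ\le\alpha\le40^\circ\}.$$
Its essential property is
$$A_2,\ P_1,\ P_2\notin W. \tag{1}$$
Indeed, the vectors $A_2-P_0=e(40^\circ)+e(60^\circ)$ and $P_2-P_0=e(40^\circ)+e(60^\circ)+e(100^\circ)$ have directions in $(40^\circ,100^\circ)$. The vector $P_1-P_0=2\cos20^\circ\,e(20^\circ)+e(-20^\circ)$ has direction in $(-20^\circ,20^\circ)$.

### Removing the corners

Fix a small $\delta>0$. We make the following changes symmetrically at the three pairs of vertices.

**At $A_i$.** Inside the $\delta$-disk about $A_i$, replace the reflex corner by a smooth concave arc along which the tangent turns monotonically through $40^\circ$. The metric stays Euclidean.

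**At $P_i$.** Consider the sector $S_0=W\cap\{\rho\le\frac12\}$. It is attached to the rest of $H$ only along its circular arc. Put $\theta=9(\alpha-20^\circ)$, measured in radians, so that $\theta\in[0,\pi]$. The Euclidean metric on $S_0$ is $d\rho^2+(\rho/9)^2d\theta^2$. Replace it by
$$d\rho^2+F(\rho)^2d\theta^2,$$
where $F$ is smooth and
$$F'>0,\qquad F(\rho)=\rho\ \text{ near }0,\qquad F(\rho)=\rho/9\ \text{ for }\rho\ge\delta .$$

Use $(\rho\cos\theta,\rho\sin\theta)$ as the chart at $P_0$. A neighbourhood of $P_0$ is then a flat half-disk. The two radial sides $\theta=0$ and $\theta=\pi$ join into one smooth boundary geodesic. Call $C_0=\{\rho\le\delta\}\subset S_0$ a *cap*, and define $S_i$ and $C_i$ by symmetry.

The result is a smooth Riemannian disk $(\Sigma,g)$, which is Euclidean outside the caps. Its boundary is geodesic except on three concave arcs, so $\Sigma$ is weakly concave. We record two facts.

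**(I)** Outside the caps, the outward normals of $\partial\Sigma$ have directions in
$$[10^\circ,50^\circ]\cup[130^\circ,170^\circ]\cup[250^\circ,290^\circ].$$
No two of these directions are opposite. Directions in the open interval $(10^\circ,50^\circ)$ occur only within distance $\delta$ of $A_2$.

**(II)** On $S_i$ the form
$$\operatorname{Hess}(\rho^2/2)=d\rho^2+\rho FF'\,d\theta^2$$
is positive definite. This includes the point $P_i$, near which it equals the metric. Thus $\rho^2$ is uniformly strictly convex along geodesics in $S_i$. Moreover, $\nabla\rho^2$ is tangent to $\partial\Sigma$, so $(\rho^2)'=0$ whenever a geodesic meets $\partial\Sigma\cap S_i$ orthogonally.

### Geodesics in $\Sigma$

**Lemma 2.** *Let $\delta$ be small enough. Let $\gamma:[0,T]\to\Sigma$, $T>0$, be a geodesic with $\gamma(0)\in C_i$ and $(\rho^2\circ\gamma)'(0)\ge0$. Then $\gamma$ meets no other cap and does not end orthogonally on $\partial\Sigma$. Its length is bounded independently of $\gamma$.*

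*Proof.* Take $i=0$. By (II), $(\rho^2)'>0$ for $t>0$ as long as $\gamma$ stays in $S_0$. During this time $\gamma$ is never orthogonal to the boundary, and uniform convexity bounds the duration. So we may assume that $\gamma$ leaves $S_0$.

Then $\gamma$ contains a Euclidean segment from a point $y\in S_0$ with $\rho=\delta$ to a point $y'\in S_0$ with $\rho=\frac12$. Let $\Lambda$ be the Euclidean ray from $y$ through $y'$. Its initial point and direction differ by $O(\delta)$ from those of the ray from $P_0$ through $y'$, and the latter ray lies in $W$. By (1), for small $\delta$ and uniformly in $y,y'$:

- the direction of $\Lambda$ lies in $[19^\circ,41^\circ]$;
- $\Lambda$ misses the closed $\delta$-disks about $A_2$, $P_1$ and $P_2$.

The distance from $P_0$ increases along $\Lambda$, so $\Lambda$ does not return to $C_0$ either. The rest of $\gamma$ therefore follows $\Lambda$, meets no cap, and has bounded length.

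If $\gamma$ ended orthogonally, its final velocity would be an outward normal with direction in $[19^\circ,41^\circ]$. By (I), its endpoint would lie within $\delta$ of $A_2$, which we have excluded. ∎

**Proposition 3.** *The weakly concave disk $\Sigma$ has the following properties.*

- (a) *It has no double normal.*
- (b) *All geodesics in $\Sigma$ have length at most some $\ell<\infty$.*
- (c) *There are two distinct interior points $p,q$ that are not joined by any geodesic in $\Sigma$.*

*Proof.* A geodesic that misses the caps is a Euclidean segment. Its length is bounded. It is not a double normal, because by (I) no two outward normals are opposite.

Suppose that a geodesic $\gamma$ of positive length meets $C_i$. Split it at a time that minimizes $\rho^2\circ\gamma$ on $\gamma^{-1}(C_i)$. Each nontrivial half, traversed away from the splitting point, satisfies the hypothesis of Lemma 2. Hence $\gamma$ has bounded length, is not a double normal, and meets no other cap.

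This proves (a) and (b). For (c), take interior points $p\in C_0$ and $q\in C_1$. ∎

By (a) and (b), $\Sigma$ is good. **Lemma 1 now proves Theorem A for $N=2$, so the Claim is false.**

## 4. Higher dimensions

We use only the properties of $\Sigma$ stated in Proposition 3.

### A tube that no geodesic crosses

Consider metrics $g+f(x,r)^2dr^2$ on $\Sigma\times[0,B]$. A geodesic $(x(t),r(t))$ satisfies
$$D_t\dot x=u^2\,\nabla\log f,\qquad u=f\dot r,\qquad |\dot x|^2+u^2=1, \tag{2}$$
where $D_t$ and $\nabla$ refer to $g$. The slices $r=\text{const}$ are totally geodesic copies of $\Sigma$. In particular, along a geodesic $\dot r$ vanishes either identically or nowhere.

**Lemma 4.** *There are $B>0$ and a smooth $f>0$ such that $f=1$ near $r=0$ and $r=B$, $\partial_nf\ge0$ along $\partial\Sigma$, and no geodesic in $\Sigma\times[0,B]$ joins the two ends.*

*Proof.* **Step 1: a lens.** Choose a diffeomorphism $\Phi$ from $\Sigma$ to the unit disk with $\Phi(p)=0$, and put $\psi=-|\Phi|^2$. Then $p$ is the only critical point of $\psi$, and $\partial_n\psi>0$. Choose a nonzero smooth function $\beta$ with values in $[0,1]$ and compact support in $(0,1)$. The *lens at $p$* is $\Sigma\times[0,1]$ with
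$$\log f=\eta\,\beta(r)\,\psi(x),$$
where $\eta>0$ is small.

Suppose a geodesic crosses the lens from $r=0$ to $r=1$ in time $T$ and has $|\dot x(0)|\le\eta$. By (2), $|\dot x|=O(\eta)$ and $\dot r=1+O(\eta)$ for $t\le\min(T,2)$. Fix $\eta$ so small that this forces $T<2$, and so that $4K\eta<1$, where $K=\max\|\operatorname{Hess}\psi\|$.

We claim that *a crossing with $\dot x(0)=\dot x(T)=0$ has $x\equiv p$.*

Let $m=\max_t|\nabla\psi(x(t))|$, attained at $t_0$, and suppose $m>0$. By (2), $|\dot x|\le2\eta m$, and so $|D_t\nabla\psi|\le2K\eta m$. Let $E$ be the parallel field along $x$ with $E(t_0)=\nabla\psi(x(t_0))/m$. Then
$$\langle\nabla\psi,E\rangle\ge m(1-4K\eta)>0\quad\text{on }[0,T].$$
Consequently
$$0=\langle\dot x,E\rangle\Big|_0^T=\eta\int_0^Tu^2\beta(r)\,\langle\nabla\psi,E\rangle\,dt>0,$$
which is absurd. Thus $m=0$, and the claim follows.

**Step 2: two lenses.** Construct a lens at $q$ in the same way. Glue five pieces in order: the Riemannian product $\Sigma\times[0,L]$, the lens at $p$, a second such product, the lens at $q$, and a third such product. The resulting $f$ has the required boundary behaviour.

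Suppose that crossing geodesics exist for a sequence $L\to\infty$. In each product piece, $x$ is a constant-speed geodesic of $\Sigma$ for a time at least $L$. By (b), $|\dot x|\le\ell/L$ there.

The portions inside the two fixed lenses therefore subconverge to crossings with $\dot x=0$ at both ends. By Step 1, these limits have $x\equiv p$ and $x\equiv q$ respectively. The middle product pieces thus give geodesics in $\Sigma$, of length at most $\ell$, whose endpoints tend to $p$ and $q$. A limit of these contradicts (c).

Hence every sufficiently large $L$ works, with $B=3L+2$. ∎

### Closing the tube to a disk

Identify $\Sigma$ with the closed unit hemisphere $S^2_+$, and let $\hat g$ be the round metric. By uniqueness of collars, we can choose the identification so that, in common coordinates near the boundary $\{z=0\}$,
$$g=dz^2+a(s,z)\,ds^2,\qquad \hat g=dz^2+\hat a(s,z)\,ds^2,\qquad z\ge0 .$$
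Both metrics are weakly concave, which means that $\partial_za\ge0$ and $\partial_z\hat a\ge0$ at $z=0$.

Put $R=B+2$ and extend $f$ by $1$ for $r\ge B$. Choose smooth functions as follows:

- $w:[0,R]\to[0,1]$ with $w=1$ on $[0,B]$, $w'<0$ on $(B,R]$, and $w=R-r$ near $R$;
- $\sigma:[0,R]\to[0,\infty)$, positive for $r>0$, with $\sigma=r$ near $0$ and $\sigma=1$ near $R$;
- $\chi:\mathbb R\to[0,1]$ with $\chi=0$ on $(-\infty,1]$ and $\chi=1$ on $[2,\infty)$.

For $r<R$ and a small $\kappa>0$, set
$$\lambda=\chi(-\kappa\log w),\qquad h_r=w^2\big((1-\lambda)g+\lambda\hat g\big).$$
Then $h_r=g$ for $r\le B$, and $h_r=(R-r)^2\hat g$ near $R$. Also
$$\partial_rh_r=ww'\Big[2\big((1-\lambda)g+\lambda\hat g\big)-\kappa\,\chi'(-\kappa\log w)\,(\hat g-g)\Big].$$
For small $\kappa$ the bracket is positive definite, so
$$\partial_rh_r<0\qquad\text{for }B<r<R. \tag{3}$$

Let $N\ge3$. On $\Sigma\times(0,R)\times S^{N-3}$ define
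$$G=h_r+f^2dr^2+\sigma(r)^2d\omega^2,$$
where $d\omega^2$ is the round metric. For $N=3$ the last factor consists of two points and the last term is absent.

Near $r=0$, this is the product metric on $\Sigma\times\mathbb R^{N-2}$ in polar coordinates. Near $r=R$, it is the product of a flat three-dimensional half-space, with polar radius $R-r$, and $S^{N-3}$. Under the map
$$(x,r,\omega)\longmapsto\Big(\cos\frac{\pi r}{2R}\;x,\ \sin\frac{\pi r}{2R}\;\omega\Big)\in\mathbb R^3\times\mathbb R^{N-2},$$
$G$ therefore extends to a smooth metric on the closed hemisphere $X=S^N_+$, which is an $N$-disk.

For $0<r<R$ the inward normal is $w^{-1}\partial_z$, and
$$\mathrm{II}=-\frac1{2w}\Big(w^2\big((1-\lambda)\partial_za+\lambda\,\partial_z\hat a\big)\,ds^2+2f\,\partial_zf\,dr^2\Big)\le0 .$$
By continuity, $X$ is weakly concave everywhere.

### The metric $G$ is good

Let $\gamma$ be a normal geodesic in $X$ starting at $r=r_0$.

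**Case $r_0\le B$.** The copy of $\Sigma$ through $\gamma(0)$ is totally geodesic, and its boundary normals are those of $X$. So $\gamma$ is a normal geodesic of $\Sigma$. By Proposition 3, it has finite length and is not a double normal.

**Case $r_0>B$.** The sets $\omega=\text{const}$ are totally geodesic in $\{r>0\}$, and $\gamma$ starts tangent to one of them. So, while $r>0$, it is a geodesic of $h_r+f^2dr^2$. For $B\le r<R$ it satisfies
$$\ddot r=\tfrac12(\partial_rh_r)(\dot x,\dot x)\le0 .$$
If $r_0<R$, then $\dot r(0)=0$, and $\ddot r(0)<0$ by (3). If $r_0=R$, then $\gamma$ starts along a radius of the flat half-space, with $\dot r=-1$. In both cases $\dot r$ is negative and nonincreasing for $t>0$, as long as $r\ge B$.

If $\gamma$ enters the tube $\{r\le B\}$, then $\dot r$ stays negative. By Lemma 4, $r$ never reaches $0$. Hence
$$0<r<R\quad\text{and}\quad\dot r<0\qquad\text{for all }t>0 .$$
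The boundary normals in this region have no $r$-component, so $\gamma$ is not a double normal.

Finally, suppose that $\gamma$ stays in $X$ forever. It must then enter the tube, and $r$ decreases to a limit $r_\infty\in[0,B)$. Time translates of $\gamma$ subconverge to a geodesic of infinite length in the slice $\Sigma\times\{r_\infty\}$. This contradicts (b).

Thus $G$ is good and weakly concave. Lemma 1 completes the proof of Theorem A. ∎

## 5. Proof of Theorem B

We use one standard fact (see, for example, [1]). Let $M$ be a closed Riemannian manifold, $Q$ a closed submanifold, and $V$ a smooth function on $M$. On the complete Hilbert manifold of $H^1$ paths with both endpoints in $Q$, the functional $\int_0^1\big(\frac12|\dot x|^2+V(x)\big)dt$ is $C^2$ and satisfies the Palais–Smale condition. The penalization and the estimate at a maximum point used below are standard devices; compare [3]. Paths in this section need not have unit speed.

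Let $M$ be the double of $X$, with a metric extending that of $X$. Choose $d>0$ and a smooth function $\phi$ such that $X=\{\phi\le0\}$, the set $U=\{|\phi|\le d\}$ is a tubular neighbourhood of $\partial X$, and $\phi$ is the signed distance on $U$. Let $v(s)=e^{-1/s}$ for $s>0$, and $v(s)=0$ otherwise. For paths in $M$ with endpoints on $\partial X$, put
$$E_j(x)=\int_0^1\Big(\tfrac12|\dot x|^2+j\,v(\phi(x))\Big)dt,\qquad j=1,2,\dots$$

**Step 1: critical points with bounded energy.** For some $m\ge1$ there is a smooth map $\xi:(D^m,\partial D^m)\to(X,\partial X)$ that is not homotopic, as a map of pairs, into $\partial X$. Otherwise $\partial X\subset X$ would be a weak homotopy equivalence, contradicting $H_{\dim X}(X,\partial X;\mathbb Z/2)\ne0$.

Consider the family of paths
$$t\longmapsto \xi\big(y,(2t-1)\sqrt{1-|y|^2}\big),\qquad y\in D^{m-1}.$$
These paths lie in $X$, so $E_j\le c$ on the family, with $c$ independent of $j$. They are constant for $y\in\partial D^{m-1}$.

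Suppose $E_j$ has no critical value in $(0,c]$. Its negative gradient flow fixes constant paths and deforms the family into $\{E_j<d^2/2\}$. Paths in that set have length less than $d$, so they lie in $U$. Now deform $U$ onto $\partial X$, and compose the whole homotopy with the folding map $M\to X$. This deforms $\xi$ into $\partial X$, a contradiction.

So $E_j$ has a nonconstant critical point $x_j$ with $E_j(x_j)\le c$. Its endpoint velocities are orthogonal to $\partial X$, and
$$D_t\dot x_j=j\,v'(\phi)\nabla\phi,\qquad \tfrac12|\dot x_j|^2-j\,v(\phi)=\text{const}\le c. \tag{4}$$

**Step 2: a $C^1$ limit.** The paths $x_j$ are uniformly Hölder continuous and $\int v(\phi(x_j))\,dt\le c/j$. Hence $\mu_j=\max\phi\circ x_j$ tends to $0$. If $\mu_j>0$, the maximum is attained at an interior time. For large $j$, (4) gives at that time
$$0\ge(\phi\circ x_j)''\ge-C\big(c+j\,v(\mu_j)\big)+j\,v'(\mu_j),$$
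with $C$ independent of $j$.

Since $v(s)=s^2v'(s)$, it follows that $j\,v'(\mu_j)$ and $j\,v(\mu_j)$ are bounded. Both $v$ and $v'$ are nondecreasing on $(-\infty,\frac12]$, so (4) bounds the velocities and accelerations of the $x_j$ uniformly.

A subsequence therefore converges in $C^1$ to a path $x:[0,1]\to X$. Its endpoints lie on $\partial X$, its endpoint velocities are orthogonal to $\partial X$, and it is a geodesic wherever it lies in the interior.

**Step 3: the first return.** By uniqueness for (4), $\dot x_j(0)\ne0$, and $x_j$ follows the normal line through $x_j(0)$ until it leaves $U$. Along that line, $s=\phi\circ x_j$ satisfies $\ddot s=j\,v'(s)\ge0$.

Take $j$ so large that $\mu_j<d$. If $x_j$ started outward, $s$ would increase strictly on all of $[0,1]$, contradicting $s(1)=0$. So $x_j$ starts inward and reaches $\phi=-d$ at constant speed. Thus $|\dot x_j(0)|\ge d$, and $\dot x(0)$ is a nonzero inward normal vector.

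Let $T\in(0,1]$ be the first time at which $x$ returns to $\partial X$. If $T<1$, the $C^1$ function $\phi\circ x$ has an interior maximum at $T$. Then $x|_{[0,T]}$ is an orthogonal–tangent chord, which is excluded. So $T=1$, and $x$ is an OGC. ∎

## 6. Consequences for the literature

**The argument of [4].** Theorem A does not depend on locating an error in [4], but one unsupported step can be identified. The proof of the First Deformation Lemma (Section 11 of the arXiv version) asserts that the shortening homotopy of Section 10 stays in the class $\mathcal H_1$. This class keeps sharply bent arcs away from the boundary. Section 10 asserts only membership in the larger class $\mathcal H$.

**The multiplicity statements.** Theorem A contradicts the assertion in [5] that every strongly concave disk has two OGCs.

The introduction of [7] states the existence of $N$ OGCs under an additional hypothesis: some interior point lies on no geodesic that is tangent to the boundary at one end and tangent or orthogonal to it at the other. For geodesics in $\Sigma$, the centre $O$ has this property.

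To see this, note that $O-P_0=e(40^\circ)+3^{-1/2}e(30^\circ)$, so $O$ is interior to $W$. By symmetry, $O$ lies strictly on the inner side of all six edge lines. Thus, for small $\delta$, no straight line through $O$ is tangent to $\partial\Sigma$ outside the caps. A geodesic that starts tangentially and passes through $O$ must therefore meet a cap before reaching $O$. By Lemma 2 and its proof, it then continues through $O$ as a straight segment outside the caps and cannot end orthogonally. It cannot end tangentially either, since its line passes through $O$.

By (b) and compactness, this property persists under the perturbation in Lemma 1. So the additional hypothesis does not restore existence for $N=2$.

**Brake orbits.** Our metrics are not claimed to be Jacobi metrics of potential wells. Theorem A does not affect Seifert's existence theorem [8], and it does not disprove his conjecture. It shows that a proof of the conjecture through OGCs must use more about the Jacobi metric than strong concavity.

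## References

1. A. Abbondandolo, M. Schwarz, *A smooth pseudo-gradient for the Lagrangian action functional*, Adv. Nonlinear Stud. 9 (2009), 597–623.
2. W. Bos, *Kritische Sehnen auf Riemannschen Elementarraumstücken*, Math. Ann. 151 (1963), 431–451.
3. D. Corona, *A multiplicity result for orthogonal geodesic chords in Finsler disks*, Discrete Contin. Dyn. Syst. 41 (2021); arXiv:2010.05604.
4. R. Giambò, F. Giannoni, P. Piccione, *Existence of orthogonal geodesic chords on Riemannian manifolds with concave boundary and homeomorphic to the $N$-dimensional disk*, Nonlinear Anal. 73 (2010), 290–337; arXiv:1003.3846.
5. R. Giambò, F. Giannoni, P. Piccione, *Multiple brake orbits in $m$-dimensional disks*, Calc. Var. Partial Differential Equations 54 (2015); arXiv:1503.05805.
6. R. Giambò, F. Giannoni, P. Piccione, *Multiple orthogonal geodesic chords in nonconvex Riemannian disks using obstacles*, Calc. Var. Partial Differential Equations 57 (2018); arXiv:1807.00887.
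7. R. Giambò, F. Giannoni, P. Piccione, *Multiple orthogonal geodesic chords and a proof of Seifert's conjecture on brake orbits*, arXiv:2002.09687v3 (2022).
8. H. Seifert, *Periodische Bewegungen mechanischer Systeme*, Math. Z. 51 (1948), 197–216.
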